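\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ks}{\mathrm{ks}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\setlength\parskip{0.5em plus 0.1em minus 0.2em}

\title{Stable smoothing of involutions on $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which locally linear involutions of a compact oriented
$4$-manifold, with $2$-dimensional fixed set, can be smoothed by equivariant
connected sum with copies of $S^2\times S^2$. There are two kinds of summand,
acting on homology as $+1$ and as $-1$. We prove that the Kirby--Siebenmann
invariant of the quotient is the only obstruction. Moreover, the least number
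of summands of the first kind is exactly the number of ordinary stabilisations
needed to smooth the quotient. This answers a question of Baraglia and Hekmati.
We also prove an analogue for involutions of Wall's stable diffeomorphism
theorem. The main step is to show that every compact locally flat surface in a
smooth $4$-manifold becomes smoothable after adding unknotted tori.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{bh}, Baraglia and Hekmati used equivariant Seiberg--Witten Floer theory
to find locally linear involutions on smoothable $4$-manifolds which are not
smooth in any smooth structure. Some of their examples stay non-smoothable after
summing with any number of copies of $S^2\times S^2$ on which the involution acts
homologically as $+1$. Others withstand summands on which it acts as $-1$. They
asked whether an involution can withstand both kinds.

Without a group action, stabilisation is governed by two classical theorems. A
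compact connected $4$-manifold is stably smoothable if and only if its
Kirby--Siebenmann invariant $\ks$ vanishes \cite[\S 8.6]{fq}, and homeomorphic
closed simply-connected smooth $4$-manifolds are stably diffeomorphic
\cite{wall2}. In this paper we prove analogues of both theorems for involutions.

By an {\em involution} $(X,\sigma)$ we always mean an orientation preserving,
locally linear involution of a compact, connected, oriented topological
$4$-manifold, whose fixed set $F$ is a non-empty surface. We allow $X$ to have
boundary and $F$ to be disconnected or non-orientable. The quotient $Z=X/\sigma$
is a topological $4$-manifold. We call $\sigma$ {\em smoothable} if it is smooth
in some smooth structure on $X$.

Put $H=S^2\times S^2$. Let $\phi$ be a rotation of $S^2$ by $\pi$ and let $r$ be
a reflection. We consider two operations, each performed at an interior fixed
point:
\begin{itemize}
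\item A {\em positive stabilisation} is an equivariant connected sum with
$(H,\sigma_+)$, where $\sigma_+=\phi\times\mathrm{id}$. It adds one sphere to
the fixed set.\footnote{The homologically trivial summand is written as
$\phi\times\phi$ in \cite{bh}. That involution has only isolated fixed points,
so it cannot be summed along a fixed surface. We use $\phi\times\mathrm{id}$ in
its place.}
\item A {\em negative stabilisation} is an equivariant connected sum with
$(H,\sigma_-)$, where $\sigma_-=r\times r$. It adds a handle to one component of
the fixed set.
\end{itemize}
An {\em $m$-stabilisation} of $\sigma$ is the result of finitely many of these
operations, exactly $m$ of which are positive. A {\em stabilisation} is an
$m$-stabilisation for some $m$. Its fixed set has $m$ {\em new} components,
created by the positive stabilisations. The other components are {\em old}.

\begin{theorem}\label{thm:main}
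Let $(X,\sigma)$ be an involution with quotient $Z$ and let $m\ge 0$. Then
$\sigma$ has a smoothable $m$-stabilisation if and only if $Z\# mH$ is
smoothable. In particular, $\sigma$ has a smoothable stabilisation if and only
if $\ks(Z)=0$.
\end{theorem}

There is no hypothesis on fundamental groups or intersection forms. The case
$m=0$ says that an obstruction to smoothing which survives all negative
stabilisations must be an obstruction to smoothing the manifold $Z$. The theorem
rests on the following fact about surfaces, proved as Theorem
\ref{thm:surface}: {\em a compact locally flat surface in a smooth $4$-manifold
is topologically isotopic to a smooth one after finitely many unknotted tori
have been added to it.}

We also have a uniqueness theorem. Conjugacies and diffeomorphisms of
$4$-manifolds are taken to preserve orientation.

\begin{theorem}\label{thm:wall}
Let $\sigma_0,\sigma_1$ be topologically conjugate smooth involutions of closed,
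simply-connected $4$-manifolds, with orientable fixed sets and with quotients
$Z_0,Z_1$.
\begin{itemize}
\item[(1)] If some topological conjugacy induces a homeomorphism $Z_0\to Z_1$
which is isotopic to a diffeomorphism, then $\sigma_0$ and $\sigma_1$ have
smoothly conjugate $0$-stabilisations.
\item[(2)] In all cases they have smoothly conjugate $m$-stabilisations for some
$m$. The least such $m$ satisfies $d\le m\le d+2$, where $d$ is the least
integer for which $Z_0\# dH$ and $Z_1\# dH$ are diffeomorphic.
\end{itemize}
\end{theorem}

\subsection{Calculations}

Let $m(\sigma)\in\{0,1,\dots,\infty\}$ be the least $m$ for which $\sigma$ has a
smoothable $m$-stabilisation. In the closed, simply-connected case this number
depends only on $\ks(Z)$ and the intersection form $Q_Z$.

\begin{theorem}\label{thm:count}
Suppose that $X$ is closed and simply-connected and that $\ks(Z)=0$.
\begin{itemize}
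\item[(1)] If $Q_Z$ is odd, then $m(\sigma)=0$ when $Q_Z$ is diagonalisable over
$\Z$, and $m(\sigma)=1$ otherwise.
\item[(2)] If $Q_Z$ is even, write its signature as $\pm16k$ with $k\ge0$ and put
$b=\min\{b_+(Z),b_-(Z)\}$. If $k=0$ then $m(\sigma)=0$. If $k>0$ then
\[
2k+1-b\le m(\sigma)\le\max\{0,3k-b\}.
\]
The upper bound is attained by all such involutions if and only if the
$11/8$-conjecture holds for simply-connected $4$-manifolds.
\end{itemize}
\end{theorem}

The place at which a stabilisation is performed matters. Positive stabilisations
can lead to a smoothing of an involution with non-smoothable quotient only if
negative ones are then applied to the spheres that they create.

\begin{theorem}\label{thm:new}
Let $(X,\sigma)$ be an involution with a smoothable $m$-stabilisation whose new
components have genera $g_1,\dots,g_m$.
\begin{itemize}
\item[(1)] If every $g_i$ is zero, then $Z$ is smoothable.
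\item[(2)] If $X$ is closed and simply-connected and $Z$ is negative definite,
then every characteristic element $c\in H^2(Z;\Z)$ satisfies
\[
c^2+b_2(Z)\le 8\sum_{i=1}^m\lceil g_i/2\rceil .
\]
\end{itemize}
\end{theorem}

\subsection{Applications}

{\bf Involutions that withstand both kinds of stabilisation.} The question in
\cite{bh} can be read in two ways, and the results above settle both. If sums may
be taken at any fixed point, then the involutions which stay non-smoothable are
exactly those with $\ks(Z)\neq0$. If sums may be taken only on the old
components, then they are exactly those for which $Z$ is not smoothable. Both
phenomena occur on familiar manifolds.

\begin{proposition}\label{prop:k3}
For each $k\ge1$, the connected sum of $k$ copies of $K3$ has a locally linear
involution $\tau_k$ with the following properties.
\begin{itemize}
\item[(1)] If $k$ is odd, then no stabilisation of $\tau_k$ is smoothable.
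\item[(2)] If $k$ is even, then $k+1\le m(\tau_k)\le 3k/2$. Every smoothable
stabilisation of $\tau_k$ uses at least $k$ negative stabilisations on new
components.
\end{itemize}
\end{proposition}

In Section \ref{sec:app} we also decide which of the examples of \cite{bh} have
smoothable stabilisations.

{\bf Exotic involutions.} By Theorem \ref{thm:wall}, an exotic pair of
involutions of closed, simply-connected $4$-manifolds with orientable fixed sets
is always dissolved by stabilisation. If both quotients are the standard $S^4$,
negative stabilisations suffice. On the other hand, there are exotic pairs which
survive all stabilisations on the old components (Proposition
\ref{prop:exotic}).

\subsection{Relation to other works}

The obstructions in \cite{bh}, and those from Real Seiberg--Witten theory
\cite{kato,kmt}, show that certain involutions are not smoothable. Theorem
\ref{thm:main} goes in the opposite direction, and its proof uses no gauge
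theory.

The closest earlier work concerns surfaces. Cha and Kim \cite{ck} smooth a
locally flat surface after summing the {\em ambient} manifold with copies of $H$,
and Galvin, Orson and Powell \cite{gop} study the corresponding uniqueness
problem. For an involution, that operation adds a pair of copies of $H$ which are
exchanged. It is therefore different from the two operations considered here.
Non-smoothable surfaces in $S^4$ were constructed by Conway and Galvin \cite{cg},
so the added tori cannot be omitted from Theorem \ref{thm:surface}.

The deep ingredient in our proof is Quinn's handle straightening theorem
\cite{qui}, which was applied to surfaces in \cite{ck} and \cite{gom}. The idea
of trading a finger move for a $1$-handle is also known, see \cite{jkrs}. Our
observation is that Quinn's finger moves take place inside a normal bundle of the
surface, where every orientable $1$-handle is trivial. Baykur and Sunukjian
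\cite{bs} proved that homologous smooth surfaces become isotopic after adding
$1$-handles, and that trivial handles suffice when the peripheral subgroups are
the whole knot groups. We obtain Theorem \ref{thm:wall} by applying their result
in normal bundles along a topological isotopy.

Several things are not proved here. We obtain no general upper bound on the
number of negative stabilisations, and we do not treat isolated fixed points. The
count of positive stabilisations is reduced to the $11/8$-conjecture and to
Wall's stabilisation problem, but we do not solve either of these.

\subsection{Structure of the paper}

Section \ref{sec:inv} translates the problem into one about surfaces in the
quotient. Section \ref{sec:surf} contains the existence and uniqueness theorems
for stable smoothings of surfaces. Theorems \ref{thm:main}--\ref{thm:new} are
proved in Section \ref{sec:smooth}, and the applications are given in Section
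\ref{sec:app}.

\section{Involutions and branch surfaces}\label{sec:inv}

Let $(X,\sigma)$ be an involution. Near an interior fixed point, $\sigma$ is the
map $(x,z)\mapsto(x,-z)$ of $\R^2\times\mathbb{C}$. Hence the image of the fixed
set is a properly embedded, locally flat surface in $Z$, which we again call $F$.
We say that the pair $(Z,F)$ is smoothable if $Z$ has a smooth structure in which
$F$ is a smooth submanifold.

\begin{lemma}\label{lem:pair}
The involution $\sigma$ is smoothable if and only if $(Z,F)$ is smoothable. If
$X$ is simply-connected then so is $Z$. Two smooth involutions of closed,
simply-connected $4$-manifolds are smoothly conjugate if and only if their
quotient pairs are diffeomorphic.
\end{lemma}

\begin{proof}
Suppose that $\sigma$ is smooth. An invariant tubular neighbourhood of $F$ is an
$O(2)$-bundle on which $\sigma$ acts as $-1$. Its quotient is again a plane
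bundle, the projection being $(\rho,\theta)\mapsto(\rho,2\theta)$ in polar
coordinates on the fibres. Together with the smooth structure on the free part,
this smooths $(Z,F)$. By uniqueness of tubular neighbourhoods the result is well
defined up to diffeomorphism.

Conversely, a smoothing of $(Z,F)$ pulls back to $X\setminus F$. The preimage of
the unit normal circle bundle of $F$ is its fibrewise double cover. The preimage
of the normal disc bundle is the associated disc bundle, and this extends the
smooth structure over $F$ in such a way that $\sigma$ is smooth.

A loop in $Z$ based on $F$ lifts to a loop in $X$, so $\pi_1(X)\to\pi_1(Z)$ is
onto. If $Z$ is simply-connected then $H_1(Z\setminus F)$ is generated by
meridians, so the double cover is determined by the pair. A diffeomorphism of
pairs can be isotoped to a bundle isometry near $F$, and it then lifts to an
equivariant diffeomorphism.
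\end{proof}

\subsection{Stabilisation in the quotient}

We shall use the theorem of Freedman and Quinn that a locally flat surface in a
$4$-manifold has a normal vector bundle, extending one given near the boundary,
and that this bundle is unique up to ambient isotopy \cite[\S 9.3]{fq}.

The quotient pair of $(H,\sigma_+)$ is $(H,S\sqcup S')$, where $S$ and $S'$ are
two parallel copies of $\{pt\}\times S^2$. The quotient of $H$ by $\sigma_-$ is
the double of $D^2\times D^2$, with branch surface $S^1\times S^1$. So it is the
pair $(S^4,T)$, where $T$ is the unknotted torus. Equivariant connected sum
corresponds to connected sum of pairs. We refer to the sum with $(S^4,T)$ as
{\em adding a trivial torus}. It does not change the ambient manifold. In
particular
\begin{equation}\label{eq:quotient}
\text{the quotient of an $m$-stabilisation of $\sigma$ is } Z\# mH.
\end{equation}

Each model pair has an orientation preserving symmetry which reverses the
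orientation of the surface, and the first has one which exchanges $S$ and $S'$.
By uniqueness of normal bundles, and of discs in a connected surface, the result
of either sum therefore depends only on the component of $F$ that is used. This
holds both smoothly and topologically. See \cite{liv} for a detailed account of
topological connected sums in codimension two.

\subsection{Trivial $1$-handles}

Let $\Sigma$ be a connected, oriented, smooth surface in a smooth oriented
$4$-manifold $U$. To {\em attach a $1$-handle} is to choose an embedded
$D^1\times D^2$ meeting $\Sigma$ in $\partial D^1\times D^2$, and to replace
these two discs by $D^1\times S^1$. We always require the orientation of $\Sigma$
to extend over the new annulus. Call $\Sigma$ {\em peripheral in $U$} if the
fundamental group of its normal circle bundle surjects onto
$\pi_1(U\setminus\Sigma)$. This is a topological property of the pair. The next
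lemma goes back to Boyle \cite{boy}, see also \cite{bs}.

\begin{lemma}\label{lem:trivial}
If $\Sigma$ is peripheral in $U$, then the result of attaching $k$ successive
$1$-handles is smoothly isotopic in $U$ to $\Sigma$ with $k$ trivial tori added.
This surface is again peripheral in $U$.
\end{lemma}

\begin{proof}
An oriented $1$-handle is determined up to isotopy by its core arc \cite{boy}.
Homotopy classes of such arcs, with ends free to move on the normal circle
bundle, correspond to double cosets of the peripheral subgroup. So there is only
one class. Homotopic arcs in a $4$-manifold are isotopic, and hence the handle
can be moved to a standard one in a small ball. Adding a trivial torus changes
neither the group of the complement nor its peripheral subgroup, so the claim
follows by induction.
\end{proof}

\section{Smoothing theory for surfaces}\label{sec:surf}

\subsection{Existence}

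We first recall Quinn's theorem.

\begin{theorem}[{\cite[\S 2.2]{qui}, \cite[\S 8.1]{fq}}]\label{thm:quinn}
Let $j\le2$ and let $h\colon D^j\times\R^{4-j}\to M$ be a homeomorphism onto a
smooth manifold which is a diffeomorphism near the boundary. There is a compactly
supported isotopy, fixed near the boundary, from $h$ to a homeomorphism which is
a diffeomorphism on a neighbourhood of
\begin{itemize}
\item[(1)] the core $D^j\times\{0\}$, if $j\le1$;
\item[(2)] an immersed disc obtained from the core by finitely many smooth finger
moves, if $j=2$.
\end{itemize}
\end{theorem}

The finger moves in (2) are made in the standard smooth structure of the domain.
The next lemma removes them at the cost of trivial tori.

\begin{lemma}\label{lem:tube}
Let $D'\subset D^2\times\R^2$ be obtained from the core by $k$ finger moves.
Every neighbourhood of $D'$ contains a smoothly embedded surface $D''$ which
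agrees with the core near the boundary, and which is smoothly isotopic rel
boundary to the core with $k$ trivial tori added.
\end{lemma}

\begin{proof}
We may take the finger moves to have disjoint supports. Each of them creates two
double points of opposite sign between sheets $P$ and $Q$, together with a framed
embedded Whitney disc $W$. Write $\partial W=a\cup b$ with $a\subset P$ and
$b\subset Q$. Remove from $Q$ a small disc about each double point. Join the two
boundary circles by the normal circle bundle of $P$ restricted to $a$. Doing this
for every finger gives an embedded surface $D''$, which is oriented because the
signs are opposite. It lies as close to $D'$ as we please.

After a collar of $a$ is trimmed off, $W$ is a framed compressing disc for $D''$.
Tubing along $a$ and then compressing along $W$ is precisely the Whitney move
across $W$, and this move undoes the finger move up to isotopy. So compressing
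$D''$ along the $k$ disjoint discs $W$ gives a disc isotopic to the core.
Equivalently, $D''$ is isotopic to the core with $k$ $1$-handles attached. The
core is peripheral in $D^2\times\R^2$, so Lemma \ref{lem:trivial} applies.
\end{proof}

\begin{theorem}\label{thm:surface}
Let $Z$ be a smooth oriented $4$-manifold and let $F\subset Z$ be a compact,
properly embedded, locally flat surface which is smooth near $\partial Z$. Let
$U$ be an open neighbourhood of $F$. Then there is a surface obtained from $F$ by
adding trivial tori in $U$ which is carried to a smooth surface by a topological
isotopy with compact support in $U\setminus\partial Z$.
\end{theorem}

\begin{proof}
Choose a normal bundle $\nu\to F$ and an open embedding $e\colon\nu\to U$
extending the inclusion of $F$. Give $F$ and $\nu$ smooth structures. Using the
relative form of the normal bundle theorem, we can arrange that $e$ is a smooth
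embedding near $\partial F$. Fix a smooth triangulation of $F$, which we regard
as the zero section of $\nu$.

We shall modify $e$ by applying Theorem \ref{thm:quinn} to its restrictions $h$
to subsets $D^j\times\R^{4-j}\subset\nu$. If $h_t$ is the resulting isotopy, then
$h_t\circ h^{-1}$ extends by the identity to an isotopy of $Z$ with compact
support in $U\setminus\partial Z$. We replace $e$ by its composite with the end of
this isotopy.

First take disjoint small balls about the interior vertices and apply the case
$j=0$. Then $e$ is a smooth embedding near $\partial F$ and near all vertices.

Next shorten each interior edge slightly at both ends, so that the omitted pieces
lie in the open set on which $e$ is a smooth embedding. The shortened edges have
disjoint thickenings $D^1\times\R^3$ in $\nu$. We choose these so thin that they
miss the rest of the $1$-skeleton and that $e$ is a smooth embedding near
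$\partial D^1\times\R^3$. After the case $j=1$ has been applied, $e$ is a smooth
embedding on an open neighbourhood $O\subset\nu$ of the $1$-skeleton.

Now choose a smooth closed disc $D_i$ in the interior of each $2$-simplex, so
large that $F_0=F\setminus\bigcup_i\mathrm{int}\,D_i$ lies in $O$. Identify a
thin open disc subbundle of $\nu|_{D_i}$ with $D_i\times\R^2$, taking it so thin
that its part over a collar of $\partial D_i$ lies in $O$. Apply the case $j=2$
to each of these disjoint sets. We obtain an embedding $e'$, related to the
original $e$ by an ambient isotopy, which is a smooth embedding near
$F_0\cup\bigcup_iD_i'$. Here $D_i'\subset D_i\times\R^2$ is obtained from $D_i$
by finger moves.

By Lemma \ref{lem:tube} there are embedded surfaces $D_i''\subset D_i\times\R^2$
lying in the region where $e'$ is a smooth embedding. Put
$F''=F_0\cup\bigcup_iD_i''$. Then $e'(F'')$ is a smooth surface in $Z$. It is
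topologically isotopic to the image of $F''$ under the original embedding $e$. By
Lemma \ref{lem:tube}, that image is isotopic to $F$ with trivial tori added.
\end{proof}

\subsection{Uniqueness}

Say that two smooth surfaces are {\em stably isotopic} if they become smoothly
isotopic after trivial tori are added to their components. This is an equivalence
relation. We use the theorem of Baykur and Sunukjian \cite{bs} that two
homologous closed, connected, oriented smooth surfaces in a compact oriented
$4$-manifold become smoothly isotopic after $1$-handles are attached.

\begin{proposition}\label{prop:unique}
Let $Z$ be a closed oriented smooth $4$-manifold. Closed orientable smooth
surfaces in $Z$ which are topologically isotopic are stably isotopic.
\end{proposition}

\begin{proof}
Let $F\subset Z$ be a closed, oriented, locally flat surface and let $U$ be the
image of a normal bundle of $F$. A {\em model of $F$ in $U$} is a smooth surface
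obtained from $F$ by adding trivial tori in $U$ and then applying a topological
isotopy with compact support in $U$. Models exist by Theorem \ref{thm:surface}.

We claim that any two models $\Sigma,\Sigma'$ in $U$ are stably isotopic. We can
work in each component of $U$ separately, so assume that $F$ is connected. The
surface $F$ is peripheral in $U$. Hence so are $\Sigma$ and $\Sigma'$, since this
property is topological and is preserved by adding trivial tori. Both represent
$[F]\in H_2(U;\Z)$, so they are homologous in a compact, connected, smooth
codimension zero submanifold of $U$. By \cite{bs} they become smoothly isotopic
after $1$-handles are attached inside $U$. By Lemma \ref{lem:trivial} these
handles are trivial. This proves the claim.

Two such neighbourhoods $U,U'$ contain a third, and a model in the third is a
model in both $U$ and $U'$. So the stable isotopy class $\mu(F)$ of a model
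depends only on $F$. If $F$ is smooth then it is a model of itself.

Finally let $F_t=\Phi_t(F)$ for a topological ambient isotopy $\Phi_t$. Fix $t_0$
and the image $U$ of a normal bundle of $F_{t_0}$. For $t$ close to $t_0$, the
isotopy extension theorem \cite{ek} provides an isotopy with compact support in
$U$ which takes $F_{t_0}$ to $F_t$. Then $U$ is also the image of a normal bundle
of $F_t$, and the two surfaces have the same models in $U$. So $\mu(F_t)$ is
locally constant in $t$, and hence constant.
\end{proof}

\section{Smoothing theory for involutions}\label{sec:smooth}

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If an $m$-stabilisation is smoothable, then $Z\# mH$ is smoothable by
\eqref{eq:quotient} and Lemma \ref{lem:pair}.

Conversely, suppose that $Z'=Z\# mH$ is smoothable. Perform any $m$ positive
stabilisations and let $(Z',F')$ be the quotient pair. We first choose a
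smoothing of $Z'$ in which $F'$ is smooth near the boundary. The pair has a
boundary collar, and $\partial F'$ is a locally flat link in a $3$-manifold, so
the collar has a product smoothing as a pair. Smoothings of $3$-manifolds and
boundary collars are unique up to isotopy. Hence any smoothing of $Z'$ can be
changed by an isotopy so as to agree with this one near $\partial Z'$.

By Theorem \ref{thm:surface}, we can add trivial tori to $F'$ to get a surface
$F''$ which a homeomorphism of $Z'$ takes to a smooth surface. So $(Z',F'')$ is
smoothable. It is the quotient pair of an $m$-stabilisation of $\sigma$, and that
stabilisation is smoothable by Lemma \ref{lem:pair}.

The last assertion follows because $Z\# mH$ is smoothable for some $m$ if and
only if $\ks(Z)\in H^4(Z,\partial Z;\Z_2)\cong\Z_2$ vanishes \cite[\S 8.6]{fq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wall}]
Let $h\colon(Z_0,F_0)\to(Z_1,F_1)$ be induced by a topological conjugacy. Suppose
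that $h$ is isotopic to a diffeomorphism $f\colon Z_0\to Z_1$. Then $f(F_0)$ and
$F_1$ are topologically isotopic smooth surfaces, so they are stably isotopic by
Proposition \ref{prop:unique}. Thus the two pairs become diffeomorphic after
trivial tori are added. Lemma \ref{lem:pair} now gives (1).

The number $d$ is finite by \cite{wall2}, and $m\ge d$ by \eqref{eq:quotient}.
For the upper bound, perform $d+2$ smooth positive stabilisations on each side,
on components which correspond under $h$. The resulting quotient pairs are
related by a homeomorphism $h'\colon Z_0'\to Z_1'$, where $Z_i'=Z_i\#(d+2)H$.
The manifolds $Z_i'$ are diffeomorphic, and each is the connected sum of $H$ with
an indefinite simply-connected manifold. By \cite{wall1}, every automorphism of
the intersection form of such a manifold is induced by a diffeomorphism. So there
is a diffeomorphism $f\colon Z_0'\to Z_1'$ inducing the same map on $H_2$ as
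$h'$. Homeomorphisms of closed, simply-connected $4$-manifolds which preserve
orientation and agree on $H_2$ are isotopic \cite{per,qui2,gghkp}. Therefore (1)
applies to the stabilised involutions.
\end{proof}

\subsection{The number of positive stabilisations}

\begin{proof}[Proof of Theorem \ref{thm:count}]
By Theorem \ref{thm:main}, $m(\sigma)$ is the least $m$ for which $Z\# mH$ is
smoothable. The manifold $Z$ is simply-connected, so it is determined by $Q_Z$
and $\ks(Z)$ \cite{fre,fq}.

An odd diagonalisable form is realised by a connected sum of copies of
$\pm\mathbb{CP}^2$. An odd form which is not diagonalisable is definite, and is
not smoothly realised by Donaldson's theorem \cite{don}. After one stabilisation
it is odd and indefinite, hence diagonalisable. This proves (1).

If $Q_Z$ is even, then $\ks(Z)=0$ means that $16$ divides the signature. When
$b+m\ge3k$, the manifold $Z\# mH$ is homeomorphic, up to orientation, to the
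connected sum of $k$ copies of $K3$ and $b+m-3k$ copies of $H$. When $k>0$,
smoothability forces $b+m\ge2k+1$ by Furuta's theorem \cite{fur}. The
$11/8$-conjecture says that it forces $b+m\ge3k$. Finally, every $Z$ occurs as a
quotient, namely of the double cover $Z\# Z$ branched along an unknotted sphere.
This gives the stated equivalence.
\end{proof}

\subsection{Stabilisations on the new components}

\begin{lemma}\label{lem:surgery}
Suppose that all new components of an $m$-stabilisation are spheres. Then surgery
on these spheres in the quotient gives $Z$. If the involution and the
stabilisations are smooth, this holds up to diffeomorphism.
\end{lemma}

\begin{proof}
Surgery on $S$ turns $(H,S\sqcup S')$ into $S^2\times D^2\cup D^3\times S^1=S^4$,
and turns $S'$ into the unknotted sphere $S^2\times\{0\}$. No sum has been
performed on the sphere created by the last positive stabilisation. So surgery on
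that sphere undoes this stabilisation, and we conclude by induction on $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:new}]
Give the quotient pair of the stabilisation a smooth structure. The new
components $\Sigma_1,\dots,\Sigma_m$ are then disjoint smooth surfaces in
$Z'=Z\# mH$. If they are spheres, smooth surgery on them gives a smooth manifold.
Normal bundles are unique, as are framings of spheres of square zero, so this
manifold is homeomorphic to $Z$ by Lemma \ref{lem:surgery}. This proves (1).

For (2), the case $m=0$ follows from Donaldson's theorem, so let $m\ge1$. Let
$A_i$ be the class of $S$ in the $i$-th summand $H$. Then $[\Sigma_i]$ is
$\pm A_i$ plus a combination of the $A_j$ with $j>i$. So the $\Sigma_i$ have
square zero and span the same isotropic subgroup $A$ as the $A_i$. Remove tubular
neighbourhoods of the $\Sigma_i$, and of $m-1$ arcs joining them, to get a smooth
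manifold $V$ with connected boundary
\[
Y=(\Sigma_1\times S^1)\#\cdots\#(\Sigma_m\times S^1).
\]
The image of $H_2(V;\mathbb{Q})$ in $H_2(Z';\mathbb{Q})$ is
$A^\perp\otimes\mathbb{Q}=H_2(Z;\mathbb{Q})\oplus(A\otimes\mathbb{Q})$. Hence $V$
is negative semi-definite and $b_-(V)=b_2(Z)$. Extend $c$ by zero over the
summands $H$. The corresponding spin$^c$-structure restricts to a
spin$^c$-structure $\mathfrak{s}$ on $V$ with $c_1(\mathfrak{s})|_Y=0$ and
$c_1(\mathfrak{s})^2=c^2$.

Behrens and Golla \cite{bg} define a twisted correction term $\underline{d}$ for
torsion spin$^c$-structures. They prove that in this situation
\[
c_1(\mathfrak{s})^2+b_-(V)\le4\,\underline{d}(Y,\mathfrak{s}|_Y)+2b_1(Y).
\]
They also prove that $\underline{d}$ is additive under connected sum, and that it
equals $(-1)^{g+1}/2$ on the product of $S^1$ with a surface of genus $g$. So the
$i$-th summand of $Y$ contributes
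$2(-1)^{g_i+1}+2(2g_i+1)=8\lceil g_i/2\rceil$ to the right hand side.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Non-smoothable involutions}

\begin{proof}[Proof of Proposition \ref{prop:k3}]
Let $W_k$ be the closed, simply-connected topological $4$-manifold whose
intersection form is the sum of $k$ negative definite $E_8$ lattices \cite{fre}.
Then $\ks(W_k)=k\bmod2$. Let $\tau_k$ be the covering involution of the double
cover of $W_k$ branched along an unknotted surface of genus $3k$. This cover is
$W_k\# W_k\# 3kH$, which is homeomorphic to the connected sum of $k$ copies of
$K3$.

Part (1) follows from Theorem \ref{thm:main}. For even $k$, the bounds on
$m(\tau_k)$ follow from Theorem \ref{thm:count} (2). Theorem \ref{thm:new} (2)
with $c=0$ gives $\sum_i g_i\ge\sum_i\lceil g_i/2\rceil\ge k$.
\end{proof}

\begin{example}
The non-smoothable involutions of \cite{bh} are obtained from a smooth involution
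by attaching two copies of a closed, simply-connected, even, negative definite
manifold $W$, which are then exchanged. The quotient is the connected sum of $W$
with a smooth manifold, so its Kirby--Siebenmann invariant is $b_2(W)/8\bmod2$.
By Theorem \ref{thm:main}, such an involution has a smoothable stabilisation if
and only if $16$ divides $b_2(W)$.
\end{example}

\begin{example}
Let $Z$ be closed and simply-connected, with $\ks(Z)=0$ and intersection form
$k(-E_8)\oplus\langle-1\rangle$, where $k\ge1$. Let $\sigma$ be the covering
involution of the double cover branched along an unknotted sphere. Then
$m(\sigma)=1$ by Theorem \ref{thm:count}. By Theorem \ref{thm:new}, the new
component of a smoothable $1$-stabilisation has genus at least $2k-1$. So even
when one positive stabilisation is enough, the number of negative stabilisations
that must accompany it is unbounded.

For $k=1$ this bound is attained. Let $R$ be a rational elliptic surface blown up
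once away from a regular fibre $T_0$. The complement of $T_0$ is
simply-connected. The class $[T_0]$ lies in an even unimodular summand of rank
two, spanned by $[T_0]$ and the sum of a section and the exceptional class. The
orthogonal complement of this summand is
$[T_0]^\perp/[T_0]\cong(-E_8)\oplus\langle-1\rangle$. So there is a homeomorphism
$Z\# H\to R$ taking the class of the new sphere to $[T_0]$. Add one trivial torus
to that sphere. Homologous locally flat surfaces of equal genus with
simply-connected complements in a closed, simply-connected $4$-manifold are
topologically isotopic \cite{boyer,sun}. Hence $Z\# H$ has a smoothing in which
the new component is a smooth torus. Now apply Theorem \ref{thm:surface} to the
old component, in the complement of this torus.
\end{example}

\subsection{Exotic involutions}

\begin{proposition}\label{prop:exotic}
Let $Z_0,Z_1$ be closed, simply-connected smooth $4$-manifolds which are
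homeomorphic but not diffeomorphic. Let $\sigma_i$ be the covering involution of
the double cover of $Z_i$ branched along an unknotted torus. Then $\sigma_0$ and
$\sigma_1$ are topologically conjugate and have smoothly conjugate
stabilisations. However, no two stabilisations performed only on the old
components are smoothly conjugate.
\end{proposition}

\begin{proof}
A homeomorphism $Z_0\to Z_1$ can be chosen to match the two unknotted tori, so
the involutions are topologically conjugate. The covers $Z_i\# Z_i\# H$ are
simply-connected, so Theorem \ref{thm:wall} applies.

Suppose that only the old components are used. Then the new components are
exactly the spheres in the fixed set, and any smooth conjugacy preserves their
union. By Lemma \ref{lem:surgery}, surgery on these spheres would turn it into a
diffeomorphism $Z_0\to Z_1$.
\end{proof}

\end{document}
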